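\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\T}{\mathcal T}
\newcommand{\bdy}{\partial}

\begin{document}

\title{Inflations of Ideal Triangulations from the Dual Spine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an ideal triangulation of the interior of a compact 3--manifold $X$ and a frame in each vertex-linking surface, Jaco and Rubinstein construct a triangulation of $X$, called an inflation, which crushes back to the ideal triangulation. We give a short proof of their theorem. The frames sweep out walls between $\bdy X$ and the dual spine, and the inflation is dual to the resulting decomposition of $X$. The same proof counts the tetrahedra and allows any triangulation of $\bdy X$ to be prescribed. The Gieseking manifold serves as an example.
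\end{abstract}

\maketitle

\section{Introduction}

A 3--manifold with boundary can be presented by a triangulation of the manifold or by an ideal triangulation of its interior. The first is suited to normal surfaces with boundary and to Dehn filling, the second to hyperbolic geometry, and one often needs to pass between them while changing as little as possible. Crushing, introduced by Jaco and Rubinstein in \cite{JR0}, leads from the first to the second. In \cite{JR} they introduced inflation, which goes the other way. Their main theorem \cite[Theorem 4.3]{JR} says that any choice of frames in the vertex-linking surfaces leads to an inflation.

The proof in \cite{JR} assembles an abstract complex, with the help of an inductive lemma on marked polygons, and then has to recognize it. The complex is shown to be a manifold by following its edges and computing the Euler characteristics of its vertex links. Its homeomorphism type comes from the crushing theorem, which rests on the theorems of Armentrout and Siebenmann on cell-like maps \cite{Ar,Si}. Here we find the triangulation inside the given manifold, so that there is nothing to recognize and none of these steps is needed. We use only general position and coning.

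The tools come from the theory of special spines, for which see Matveev \cite{Ma}. Spines that meet the boundary in a trivalent graph appear in Turaev and Viro \cite{TV}. The closest precedent is a remark of Martelli and Petronio \cite[Section 3]{MP}, who obtain such a spine by attaching $\Gamma\times[0,1)$ generically to an ordinary one, for a graph $\Gamma$ in the boundary. Amendola \cite[Section 1.2]{Am} attaches annuli in the same way, and makes them meet the singular set so that all regions are disks. We borrow both devices. What we add is that, when the spine is dual to the given ideal triangulation, this construction is dual to inflation, and that the conditions for crushing can be read from it.

In Sections 2 and 3 we describe the dual spine and recall the definition of a combinatorial crushing. Section 4 contains the proof. It consists of a table of local pictures and two consequences of that table: the dual cells triangulate the manifold, and this triangulation crushes to the ideal one. The theorem of Jaco and Rubinstein is Theorem \ref{thm:inflate}, and Theorem \ref{thm:any} is the version with prescribed boundary. The statement in \cite{JR} excludes only spheres from the boundary, but projective planes must be excluded too, since they have no one-vertex triangulation. Remark \ref{rem:rp2} gives the statement that holds for them. Section 5 works an example.

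Inflations have been applied to boundary slopes \cite{BJR}, to the complexity of Dehn fillings \cite{JRST}, and to spun-normal fibers \cite{Br}. These papers rely on the construction of \cite{JR}, so we take care to cover every triangulation it produces.

\section{Triangulations}

We work in the PL category and do not assume orientability. A \emph{triangulation} is a finite collection of tetrahedra with affine face pairings, such that the quotient map is injective on the interior of every simplex. Throughout, $X$ is a compact 3--manifold with boundary and $\T^*$ is an \emph{ideal triangulation} of its interior. Thus all faces of $\T^*$ are paired, and truncating the tetrahedra at their vertices gives $X$. The truncation triangles identify $\bdy X$ with the union of the \emph{vertex-linking surfaces}.

A triangulation of $X$ is \emph{minimal-vertex} if it has one vertex in each component of $\bdy X$ and no others. A closed surface with $v$ vertices and $f$ triangles has $\chi=v-f/2$, so $v\ge\chi+1$. Hence there is no minimal-vertex triangulation if $\bdy X$ contains a sphere or a projective plane.

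In a tetrahedron, the points whose largest barycentric coordinate is attained at least twice form a cone on the complete graph $K_4$. The union of these cones is the \emph{dual spine} $P\subset X$. It has a vertex in each tetrahedron of $\T^*$, an open edge through each face, and an open disk $D_E$ through each edge $E$. The disk $D_E$ is the interior of a polygon attached to the 1--skeleton $P^{(1)}$.

The spine cuts each truncated tetrahedron into four parts, each the product of a truncation triangle and an interval. So $X$ cut open along $P$ is $\bdy X\times[0,1]$. We write
\[
X\setminus P=\bdy X\times[0,1),\qquad r\colon\bdy X\to P,
\]
where $r$ is the map that attaches $\bdy X\times\{1\}$ to $P$. The graph $\Sigma=r^{-1}(P^{(1)})$ is dual to the triangulation of $\bdy X$. Its complementary disks $D_E^+$ and $D_E^-$ surround the two ends of the edges $E$. The map $r$ takes each open edge of $\Sigma$ homeomorphically onto an open edge of $P$, and each $D_E^\pm$ homeomorphically onto $D_E$.

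A \emph{side of $P$} at a point $z\in P$ is a component of the complement of $P$ in a small ball about $z$. The sides correspond to the points of $r^{-1}(z)$. There are four at a vertex, three along an edge, and two along a disk. The sides at a vertex of $P$ correspond to the vertices of its tetrahedron, and \emph{the face pairings of $\T^*$ are given by carrying three sides along an edge of $P$}.

\section{Crushing triangulations}

We need only the definitions from \cite[Section 3]{JR}. Suppose $\T$ is a triangulation of $X$ with all its vertices in $\bdy X$. It has \emph{normal boundary} if the frontier of a small regular neighborhood of $\bdy X$ is a normal surface. In that case, remove the neighborhood and call the closure of what remains the \emph{core}.

The tetrahedra cut the core into pieces of four kinds: \emph{truncated tetrahedra}; \emph{truncated prisms}, which lie between a normal quadrilateral and two normal triangles; and triangular and quadrilateral \emph{blocks}, which lie between two parallel normal disks. The faces of $\T$ meet the core in \emph{hexagons} and \emph{trapezoids}, and the edges meet it in \emph{vertical edges}. The union of the blocks, trapezoids and vertical edges is the \emph{combinatorial product} $\mathbb P$. A truncated prism has two hexagons, so the prisms line up in \emph{chains}. A chain either is a cycle or has a truncated tetrahedron at each end.

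We say $\T$ admits a \emph{combinatorial crushing along $\bdy X$} if
\begin{enumerate}
\item[(i)] $\mathbb P$ is not the whole core,
\item[(ii)] each component of $\mathbb P$ is a product $I$--bundle $K\times I$ over a simply connected planar complex $K$, and
\item[(iii)] no chain is a cycle.
\end{enumerate}
The crushed triangulation has one tetrahedron for each truncated tetrahedron. Two of its faces are paired when their hexagons are glued, directly or through a chain. A prism whose hexagons lie in the faces $a_0bc$ and $a_1bc$ of a tetrahedron passes the pairing on by $a_0bc\leftrightarrow a_1bc$.

\section{Inflations of ideal triangulations}

\begin{defn}[\cite{JR}]
An \emph{inflation} of $\T^*$ is a minimal-vertex triangulation of $X$ that has normal boundary and crushes combinatorially along $\bdy X$ to $\T^*$.
\end{defn}

\subsection{Frames and graphs}
Our construction starts from a trivalent graph in $\bdy X$. Loops and multiple edges are allowed, but circles without vertices are not.

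\begin{defn}
A trivalent graph $\Gamma\subset\bdy X$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] each component of $\bdy X\setminus\Gamma$ is an open disk, and each component of $\Gamma$ meets $\Sigma$;
\item[(b)] $\Gamma$ and $\Sigma$ meet transversely, away from the vertices of both, and $r$ is injective on $\Gamma\cap\Sigma$;
\item[(c)] for each edge $E$, the two graphs $\tau_E^\pm=r(\Gamma\cap D_E^\pm)$ meet transversely, away from the vertices of both.
\end{enumerate}
The points of $\tau_E^+\cap\tau_E^-$ are called \emph{crossings}.
\end{defn}

A \emph{frame} in a closed, connected, triangulated surface $V$ is a subgraph of the 1--skeleton that is minimal among those whose complementary components are open disks. It has just one complementary disk, since an edge between two different disks could be deleted. Hence it is connected and has Euler characteristic $\chi(V)-1$. It has no vertex of degree one, since that vertex and its edge could be deleted. If $\chi(V)\le0$, it therefore has a vertex of degree at least three.

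Suppose every component of $\bdy X$ has $\chi\le0$, and $\Lambda$ consists of one frame in each. An edge of $\Lambda$ lies in a face of $\T^*$ and crosses $\Sigma$ once, over the edge of $P$ through that face. A disk $D_E^\pm$ meets $\Lambda$ in a star with at least two legs, or not at all. Make the following choices.
\begin{enumerate}
\item[(F)] For each face of $\T^*$, order the edges of $\Lambda$ in it. Slide the points where they cross $\Sigma$ so that their images in $P$ are distinct and come in this order.
\item[(E)] For each edge $E$, replace the stars in $D_E^+$ and $D_E^-$ by trees with the same endpoints and with trivalent interior vertices. (A tree with two endpoints is an arc.) Take the trees in general position, so that (c) holds.
\end{enumerate}
We call the resulting graph $\Gamma$ a \emph{resolution} of $\Lambda$. Contracting the interior edges of the trees gives back $\Lambda$, up to isotopy, and does not change the complement. So $\Gamma$ is admissible and has one complementary disk in each component of $\bdy X$.

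\subsection{Existence of inflations}
Suppose $\Gamma$ is admissible. We divide $X$ into \emph{cells} along the polyhedron
\[
Q=P\cup\bigl(\Gamma\times[0,1)\bigr).
\]
The cells outside $P$ are the sets $c\times[0,1)$, where $c$ is a vertex, an open edge, or a complementary disk of $\Gamma$. We call them \emph{posts}, \emph{walls} and \emph{chambers}.

The cells in $P$ are cut out by the graph $G=P^{(1)}\cup r(\Gamma)$. The \emph{nodes} are the vertices of $P$, the points of $r(\Gamma\cap\Sigma)$, the crossings, and the images of the vertices of $\Gamma$. They divide $G$ into open intervals, the \emph{arcs}. The \emph{regions} are the components of $P\setminus G$. By (a), each component of $\tau_E^\pm$ reaches the boundary of the polygon $D_E$. Hence this boundary and $\tau_E^+\cup\tau_E^-$ form a connected plane graph, and the regions are open disks.

A \emph{germ} at a point $z$ is a component of the intersection of a cell with a small ball about $z$ (a half-ball if $z\in\bdy X$).

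\begin{lem}\label{lem:local}
Suppose $z$ lies in the cell $C$. Then the germs at $z$ correspond, with incidence reversed, to the nonempty faces of a simplex $C^*$ of dimension $3-\dim C$. The vertices of $C^*$ are the germs of chambers.
\end{lem}

\begin{proof}
For posts, walls and chambers this holds because $\Gamma$ is trivalent. Suppose $z\in P$. A small sphere about $z$ meets $P$ in $K_4$, a theta graph $\theta$, or a circle, with one complementary disk for each point $x\in r^{-1}(z)$. In that disk, $Q$ adds a chord if $x$ is inside an edge of $\Gamma$, a tripod if $x$ is a vertex of $\Gamma$, and nothing otherwise. By (b) and (c), the possibilities are as follows. (The last column is explained after the proof.)
\begin{center}
\smallskip
\begin{tabular}{lllll}
$C$ & link in $P$ & added & link in $Q$ & type\\ \hline
vertex of $P$ & $K_4$ & nothing & $K_4$ & $1111$\\
point of $r(\Gamma\cap\Sigma)$ & $\theta$ & a chord & $K_4$ & $211$\\
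crossing & circle & a chord in each disk & $K_4$ & $22$\\
$r(\text{vertex of }\Gamma)$ & circle & a tripod & $K_4$ & $31$\\
arc in $P^{(1)}$ & $\theta$ & nothing & $\theta$ & $111$\\
arc in some $D_E$ & circle & a chord & $\theta$ & $21$\\
region & circle & nothing & circle & $11$
\end{tabular}
\smallskip
\end{center}
By transversality, the chord in the second row joins two different edges of $\theta$, and the ends of the two chords in the third row alternate. This gives the fourth column. Finally, $K_4$, $\theta$ and the circle divide the sphere into four, three and two disks, with the incidences dual to those of a tetrahedron, a triangle and an edge.
\end{proof}

For $C\subset P$, sort the vertices of $C^*$ into \emph{groups} according to the side of $P$ in which they lie. The \emph{type} of $C$ lists the sizes of the groups.

Define $\T_\Gamma$ to have one tetrahedron $q^*$ for each node $q$. An end of an arc at $q$ determines a face of $q^*$. We pair the faces at the two ends of each arc by carrying the three germs of chambers along the arc. The faces determined by posts stay unpaired.

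The next lemma is the usual construction of dual cells, with the centers of the cells that meet $\bdy X$ placed in $\bdy X$.

\begin{lem}\label{lem:dual}
$\T_\Gamma$ is a triangulation of $X$, with one simplex $C^*$ for each cell $C$. The simplex $C^*$ lies in $\bdy X$ if and only if $C$ lies outside $P$, and the induced triangulation of $\bdy X$ is dual to $\Gamma$.
\end{lem}

\begin{proof}
Each cell $C$ has a closed model $\overline C$ that maps to $X$. For a node, arc or region it is a point, closed interval or closed disk. For $C=c\times[0,1)$ it is $\overline c\times[0,1]$, where $\overline c$ is a point, closed interval or convex disk. In every case $\overline C\setminus C$ is a union of copies of cells of lower dimension, and $\overline C$ is the cone on $\overline C\setminus C$ from a point $z_C\in C$. For $C=c\times[0,1)$ we take $z_C$ in $c\times\{0\}$.

Coning in order of increasing dimension divides $X$ into simplices. Call this subdivision $X'$. The vertices of a simplex of $X'$ lie in cells of increasing dimension, and we say that it \emph{begins} at the first. The germs of a cell $B$ at $z_C$ correspond to the points of $\overline B$ over $z_C$. So, by induction on the coning, the simplices that begin at $z_C$ correspond to the chains of incident germs at $z_C$ that start with $C$. By Lemma \ref{lem:local}, they fit together as the barycentric subdivision of $C^*$.

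We get a map $C^*\to X$ that takes the interior of $C^*$ bijectively to the union of the open simplices that begin at $z_C$. On the face given by a germ of $B$, it is the map $B^*\to X$. Every simplex of $X'$ begins at exactly one point, so the interiors of the $C^*$ partition $X$. Thus the $C^*$ triangulate $X$. The tetrahedra are the $q^*$, and the triangle dual to an arc identifies the faces at its two ends as in $\T_\Gamma$. Since $X$ is a manifold, the tetrahedra around an edge or vertex are connected through faces, so these face pairings generate all the identifications. Hence this triangulation is $\T_\Gamma$.

The simplices of $X'$ that begin in a post, wall or chamber form the barycentric subdivision of the cell decomposition $(\bdy X,\Gamma)$. This proves the last sentence of the lemma.
\end{proof}

We now recall the gluing rules that define the complex $\T_\Lambda$ in \cite[Section 4.2]{JR}, and check that they produce $\T_\Gamma$ for a resolution $\Gamma$ of $\Lambda$. This comparison serves only to match the two constructions. The proof that $\T_\Gamma$ is an inflation does not use it.

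\medskip\noindent\textbf{Inflation at a face.}
In \cite{JR}, an edge $x$ of $\Lambda$ that cuts off the corner $a$ of a face $abc$ contributes a tetrahedron $a_0a_1bc$, where a transverse direction to $x$ points from $a_0$ to $a_1$. The face is unglued, and the tetrahedra of its frame edges are stacked in the gap, in any order, along their faces $a_0bc$ and $a_1bc$.

Take this order as the choice (F). In $\T_\Gamma$ the edge $x$ gives a node of type $211$, where a wall divides the side $a$ of $P$ into $a_0$ and $a_1$. The arcs in the edge of $P$ through $abc$ then make the same stack.

\medskip\noindent\textbf{Inflation at an edge.}
The faces $a_0a_1b$ and $a_0a_1c$ remain, lying over the edges $ab$ and $ac$. In \cite{JR}, the bases $a_0a_1$ of the faces over an edge $E$ form, in cyclic order, the sides of a \emph{configuration polygon}. Each side is marked $+$ or $-$ by the end of $E$ at which $a$ lies. The polygon is cut into marked tiles of three kinds.
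\begin{itemize}
\item[-] A \emph{generic} tile is a bigon with equal marks. It adds no tetrahedron.
\item[-] A \emph{crossing} tile is a quadrilateral $s^+\times s^-$ with alternating marks. It adds the join of the segments $s^+$ and $s^-$.
\item[-] A \emph{branch} tile has three or more sides, with equal marks. It is cut into triangles by diagonals, and adds the cone on each triangle.
\end{itemize}
Each side of a tile stands for a face with that side as its base. Faces at a common side, or across a bigon, are glued apex to apex and base to base, respecting the transverse directions.

Identify the polygon with $D_E$. In each bigon, quadrilateral and triangle, join the sides with the same mark by an arc or a tripod. This gives two graphs $\tau_E^\pm$. The quadrilaterals become nodes of type $22$ and the triangles become nodes of type $31$. Along an arc of type $21$, the group of two is the base and the group of one is the apex. So the tetrahedra and gluings are those of $\T_\Gamma$, provided the nonempty graphs $\tau_E^\pm$ are trees, as (E) requires.

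They are trees by induction on the cuts that produce the tiling. Three kinds of cut are used in \cite{JR}: a diagonal that removes a run of equally marked sides; a pinch that separates the $+$ sides from the $-$ sides; and the coning of one $+$ side and one $-$ side to an interior point. New sides take the mark of the run or of the coned side. When a cut is undone, the graph of a given mark lies in one piece, or consists of two trees joined at an endpoint, or consists of two trees joined through a tripod. In each case it is again a tree.

\medskip
From now on $\T_\Lambda$ denotes $\T_\Gamma$ for any resolution $\Gamma$ of $\Lambda$. This includes all the complexes so denoted in \cite{JR}.

\subsection{Normal boundary and crushing}

\begin{lem}\label{lem:crush}
Suppose $\Gamma$ is admissible. Then $\T_\Gamma$ has normal boundary and crushes combinatorially along $\bdy X$ to $\T^*$.
\end{lem}

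\begin{proof}
Suppose $C\subset P$. A germ at $z_C$ lies outside $P$ exactly when all the germs of chambers incident to it lie in one side of $P$. So, by Lemma \ref{lem:dual}, the part of $C^*$ that maps to $\bdy X$ is the disjoint union of the faces spanned by the groups. The frontier of a small regular neighborhood of $\bdy X$ therefore meets a tetrahedron in one normal disk for each group, separating that group from the other vertices. Hence $\T_\Gamma$ has normal boundary, and each $C^*$ with $C\subset P$ contains one piece of the core, determined by the type of $C$:
\begin{center}
\smallskip
\begin{tabular}{ll@{\qquad\qquad}ll}
$1111$ & truncated tetrahedron & $22$ & quadrilateral block\\
$211$ & truncated prism & $31$ & triangular block\\
$111$ & hexagon & $21$ & trapezoid\\
 & & $11$ & vertical edge
\end{tabular}
\smallskip
\end{center}
The types on the left are those of the cells in $P^{(1)}$. The types on the right are those of the cells in the disks $D_E$.

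\emph{The cells in $P^{(1)}$.} The truncated tetrahedra correspond to the vertices of $P$, that is, to the tetrahedra of $\T^*$. In particular (i) holds. A chain consists of the prisms at the successive nodes inside one edge of $P$. That edge ends at vertices of $P$, so (iii) holds. Both the gluing at a hexagon and the passage across a prism match vertices that lie in the same side of $P$. So the crushed face pairings carry the three sides along the edges of $P$, and these are the face pairings of $\T^*$.

\emph{The cells in $D_E$.} If $C\subset D_E$, then $C^*$ is the join of the faces $A^+$ and $A^-$ spanned by its two groups, labeled by the two sides of $D_E$. Its piece of the core is $A^+\times A^-\times I$. A face of $C^*$ either lies in $\bdy X$ or is dual to a cell of $D_E$, with the same labels. So $\mathbb P$ is a disjoint union of products $K_E\times I$, one for each $E$, where $K_E$ is made of the cells $A^+\times A^-$.

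The complex $K_E$ has a vertex for each region of $D_E$, an edge for each arc, and a triangle or square for each node, with incidence reversed. Thus it is the dual complex of the subdivision of $D_E$, and is realized in $D_E$ by the simplices of $X'$ that have all their vertices there. Every other simplex of $X'$ with interior in $D_E$ is the join of one of these with a simplex in $P^{(1)}$. Pushing along the join lines deformation retracts the open disk $D_E$ onto $K_E$. So $K_E$ is planar, connected and simply connected, and (ii) holds.
\end{proof}

\begin{thm}[Jaco--Rubinstein]\label{thm:inflate}
Let $\T^*$ be an ideal triangulation of the interior of a compact 3--manifold $X$ whose boundary contains no sphere or projective plane. Let $\Lambda$ consist of one frame in each vertex-linking surface. Then, for all choices in the construction, the underlying space of $\T_\Lambda$ is homeomorphic to $X$, and $\T_\Lambda$ is an inflation of $\T^*$.
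\end{thm}

\begin{proof}
A resolution $\Gamma$ of $\Lambda$ is admissible and has one complementary disk in each component of $\bdy X$. By Lemma \ref{lem:dual}, $\T_\Gamma$ is a triangulation of $X$ with one vertex for each chamber, so it is minimal-vertex. By Lemma \ref{lem:crush}, it is an inflation of $\T^*$.
\end{proof}

The lemmas do not require $\Gamma$ to come from frames, and they put no condition on $\bdy X$.

\begin{thm}\label{thm:any}
Let $\T^*$ be an ideal triangulation of the interior of a compact 3--manifold $X$. Every triangulation of $\bdy X$ extends, after an isotopy and with no new vertices, to a triangulation of $X$ that has normal boundary and crushes combinatorially along $\bdy X$ to $\T^*$.
\end{thm}

\begin{proof}
Let $\Gamma$ be the dual graph of the given triangulation. Isotope $\Gamma$ into general position with $\Sigma$, with each component meeting $\Sigma$. Slide the points of $\Gamma\cap\Sigma$ until their images are distinct, and perturb $\Gamma$ in each $D_E^+$ to obtain (c). Now $\Gamma$ is admissible, and Lemmas \ref{lem:dual} and \ref{lem:crush} apply.
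\end{proof}

\begin{remark}\label{rem:rp2}
A frame in a projective plane is a circle. After the choices (F) and (E), replace a short subarc of each such circle, away from $\Sigma$ and the crossings, by a bigon. The result is admissible and has two complementary disks in each projective plane. With this one change, Theorem \ref{thm:inflate} holds whenever $\bdy X$ contains no sphere, except that each projective plane receives two vertices. By Section 2, this is the least possible number.
\end{remark}

\subsection{The number of tetrahedra}
In the setting of Theorem \ref{thm:inflate}, suppose $\Lambda$ has $e$ edges and $v$ vertices of degree at least three, and that these vertices divide it into $b$ branches. Let $\Gamma$ be a resolution with $k$ crossings. Since $\Gamma$ is trivalent and $\chi(\Gamma)=\chi(\Lambda)=v-b$, it has $2(b-v)$ vertices. If $\T^*$ has $t$ tetrahedra, then counting the four kinds of node shows that $\T_\Gamma$ has
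\[
t+e+k+2(b-v)
\]
tetrahedra. This is the formula of \cite[Section 4.4]{JR}, where the choices are made so as to minimize $k$.

\section{An example of the construction}

\noindent\textbf{Example. The Gieseking manifold.} We use the data of \cite[Section 5]{JR}.

\medskip\noindent\textbf{Step 1.} Choose a frame. There is one tetrahedron, with face pairings $(012)\leftrightarrow(302)$ and $(013)\leftrightarrow(123)$, and the vertex-linking surface is a Klein bottle. The frame has three edges. The edges $x$ and $y$ cut off the corners $2$ and $1$ of the face $(012)$, and the edge $w$ cuts off the corner $3$ of the face $(013)$.

\medskip\noindent\textbf{Step 2.} Make the choice (F). Let $x$ come before $y$ as one leaves the tetrahedron through $(012)$. A circuit of the only edge $E$ passes the directed edges $01$, $30$, $31$, $32$, $02$, $12$ of the tetrahedron. If the head of $E$ is marked $+$, the endpoints of the trees appear around $D_E$ in the order
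\[
y^+,\quad w^-,\quad w^-,\quad x^+,\quad y^-,\quad x^+.
\]

\noindent\textbf{Step 3.} Make the choice (E). Both trees are tripods. They can be drawn with one crossing, between the legs that end at the fourth and fifth points. There are $1+3+1+2=7$ nodes, and $\T_\Gamma$ is the seven-tetrahedron triangulation tabulated in \cite{JR}, where $x$, $y$ and $w$ are called $3$, $2$ and $5$.

\end{document}
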